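\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{\mathbin{\boxed{\vee}\boxed{\vee}}}

\begin{document}

\title{Bi-Free Extremes for Two-Faced Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bi-free independence, extremal cumulants, max-stable laws, dissections of polygons.}
\subjclass[2020]{Primary: 46L54; Secondary: 60G70, 46L53}

\begin{abstract}
We find the full joint distribution of the spectral maxima of two bi-free families of hermitian variables. The faces may contain any number of variables, and no commutation, traciality or faithfulness is assumed. The operation is linearized by explicit extremal cumulants, and Voiculescu's formula in the plane is the additivity of the second one. We then determine the bi-freely max-infinitely-divisible laws, the bi-freely max-stable laws and their domains of attraction in this generality.
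\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The free extreme value theory of Ben Arous and Voiculescu \cite{BV} was carried over to bi-free probability by Voiculescu \cite{V4}, in the case of one left and one right variable which commute. The main theorem of \cite{V4} says that, apart from degenerate cases, the number $1-\ph(P_1)\ph(P_2)/\ph(P_1P_2)$ is additive when one takes the meets of bi-free pairs of commuting projections. Huang and Wang \cite{HW} then found the max-infinitely-divisible laws, the max-stable laws and the domains of attraction for the resulting convolution on $\R^2$. Belinschi, Bercovici, Gu and Skoufranis \cite{BBGS} obtained subordination formulae for two-band moments of bi-free sums and applied them to atoms in the plane.

As soon as a face contains two variables, the maxima can fail to commute even when the original variables do (Remark~\ref{noncomm}). Their distribution then involves products of spectral projections of every length. We compute all of these moments (Theorem~\ref{main}). The quantity above turns out to be the second in a sequence of additive \emph{extremal cumulants}, given by sums over dissections of a polygon. The third is
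\[
1-\frac{\ph(P_1P_2P_3)\,\ph(P_1)\ph(P_2)\ph(P_3)}{\ph(P_1P_2)\,\ph(P_1P_3)\,\ph(P_2P_3)}.
\]
We also give a closed formula for the moments which remains valid when such denominators vanish.

With this we extend the classification results of \cite{HW} from the plane to arbitrary two-faced families. Max-infinite divisibility corresponds to positive definiteness of the extremal cumulants (Theorem~\ref{id}), and max-stability to their homogeneity in addition (Theorem~\ref{stable}). For probability measures on $\R^d$, the classical and bi-free domains of attraction coincide for every $d$ (Corollary~\ref{classical}); the case $d=1$ is in \cite{BV} and the case of one variable in each face is in \cite{HW}. To our knowledge the results are new even when the right face is empty, that is, for free tuples.

Several of the tools have predecessors. Triangular $2\times2$ matrices are used in \cite{BBGS} to treat the partial $R$-transform of \cite{V2}, and Lemma~\ref{cum} is an $n\times n$ version of that idea. Inverting a series by a sum over dissections, or Schr\"oder trees, is classical; see \cite{JMNT} for its use in free probability. A related expansion in non-crossing graphs, for resolvents of a semicircular variable, appears in \cite{CES}. The factorization in Lemma~\ref{approx} goes back to Haagerup \cite{H}. The Hilbert space construction in Theorem~\ref{id} follows the pattern of additive infinite divisibility (\cite[Lecture~13]{NS}, \cite{GHM}).

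Section~1 collects background. Section~2 treats projections and contains the main computation. Section~3 defines the max-convolution of two-faced families, and Section~4 determines its limit laws.

\section{Preliminaries}

\subsection{}\label{words}
A two-faced index set is a set each of whose elements is declared left or right. Let $(P_s)_{s\in S}$ be projections, indexed by such a set, in a von~Neumann algebra with a normal state $\ph$. For a word $w=s_1\cdots s_n$ put
\[
w^*=s_n\cdots s_1,\qquad P_w=P_{s_1}\cdots P_{s_n},\qquad P_w^\perp=(1-P_{s_1})\cdots(1-P_{s_n}).
\]
The moments $\ph(P_w)$ determine the family in its cyclic (GNS) realization. By the GNS construction, a pointwise limit of such moment functions is again the moment function of a family of projections. Since $P\wedge P'$ is the strong limit of $(PP'P)^m$, the moments of meets depend only on the joint moments of the original projections.

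\subsection{}\label{model}
Let $(\cH,\xi)$ be the free product of Hilbert spaces with unit vectors $(\cH_1,\xi_1)$, $(\cH_2,\xi_2)$, and let $\lambda_k,\rho_k$ be the left and right representations of $B(\cH_k)$ on $\cH$. Two families are bi-free if their joint moments are those obtained, in the vector state of $\xi$, by realizing the $k$-th family on $\cH_k$ and applying $\lambda_k$ to its left and $\rho_k$ to its right variables \cite{V1}. This construction is associative and commutative. The two left faces are free, and so are the two right faces.

By \ref{words} we may always work in this model. Because the state need not be faithful, we need the following operator form of a familiar fact \cite[Lemma~2.1]{BV}.

\begin{lemma}\label{zero}
Let $P=\lambda_1(P_1)$ and $P'=\lambda_2(P_2)$ be projections, and suppose that $p=\ph(P)$ and $p'=\ph(P')$ satisfy $p+p'\le1$. Then $P\wedge P'=P$ if $(p,p')=(0,1)$, $P\wedge P'=P'$ if $(p,p')=(1,0)$, and $P\wedge P'=0$ otherwise. The same holds for the right representations.
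\end{lemma}

\begin{proof}
Write $\cH=\C\xi\oplus\cH^{(1)}\oplus\cH^{(2)}$, where $\cH^{(k)}$ is spanned by the tensors beginning in $\cH_k\ominus\C\xi_k$. Let $\Pi$ and $\Pi'$ project onto $\C\xi\oplus\cH^{(2)}$ and $\C\xi\oplus\cH^{(1)}$. Under the identification $\cH=\cH_1\otimes\Pi\cH$ we have $P=P_1\otimes1$, and $\Pi$ projects onto $\xi_1\otimes\Pi\cH$. Hence $\|\Pi P\|^2=p$, and likewise $\|\Pi'P'\|^2=p'$.

If $v=c\xi+v_1+v_2$ is fixed by $P$ and $P'$, then
\[
\|v\|^2+|c|^2=\|\Pi v\|^2+\|\Pi'v\|^2\le(p+p')\|v\|^2.
\]
So $v\neq0$ forces $p+p'=1$, $c=0$, and equality in both norm estimates. If $0<p<1$, the first equality means $v\in P_1\xi_1\otimes\Pi\cH$, so $v_1=\zeta_1\otimes v_2$ with $\zeta_1=p^{-1}P_1\xi_1-\xi_1$. Similarly $v_2=\zeta_2\otimes v_1$. Considering a nonzero component of least length gives a contradiction.

Finally, if $(p,p')=(0,1)$, then $P\le1-\Pi\le\Pi'\le P'$. The remaining assertions follow by symmetry.
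\end{proof}

\subsection{}\label{bnc}
Suppose $[n]=\{1,\dots,n\}$ is two-faced. Let $\prec$ be the order which lists the left indices increasingly and then the right indices decreasingly. The bi-free cumulants \cite{MN} are the multilinear functionals defined by
\[
\ph(x_1\cdots x_n)=\sum_{\pi}\prod_{B\in\pi}\kappa\big((x_j)_{j\in B}\big).
\]
Here $\pi$ runs over the partitions which are non-crossing for $\prec$, and the arguments of $\kappa$ are kept in their natural order. Mixed cumulants of bi-free families vanish \cite{CNS}, so $\kappa$ is additive for bi-free sums. M\"obius inversion gives $|\kappa(x_1,\dots,x_n)|\le16^n\prod\|x_j\|$.

\subsection{}\label{onevar}
We use the following results of \cite[Section~6]{BV}. Let $F$ be a distribution function on $\R$ and let $\alpha_N$ be increasing affine maps. Then $(NF\circ\alpha_N-N+1)_+$ has a non-degenerate weak limit $G$ if and only if $(F\circ\alpha_N)^N$ has a non-degenerate weak limit $e^{-\theta}$. In that case $G=(1-\theta)_+$ and $N(1-F\circ\alpha_N)\to\theta$. Up to an affine change of variable, $\theta(t)$ is one of
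\[
e^{-t},\qquad \max(t,0)^{-a},\qquad \max(-t,0)^{a}\qquad(a>0).
\]
Such a $G$ is said to be of \emph{free extreme-value type}.

For each $\lambda>0$ there is a unique increasing affine map $h_\lambda$ with $\theta\circ h_\lambda=\lambda\theta$. If $N,N'\to\infty$ and $N/N'\to\lambda$, then $(F\circ\alpha_{N'})^N\to e^{-\lambda\theta}$. The convergence of types theorem \cite{R} therefore gives
\begin{equation}\label{types}
\alpha_N^{-1}\alpha_{N'}\longrightarrow h_\lambda .
\end{equation}

\section{Two-faced families of projections}

Fix a two-faced structure on $[n]$ and its order $\prec$. An \emph{array} is a collection $M=(M_V)$ of complex numbers indexed by the sets $V\subset[n]$ with $|V|\ge2$. It is \emph{nonsingular} if $M_e\ne0$ whenever $|e|=2$. The array with all entries $1$ is denoted by $\one$. Variables $X_1,\dots,X_n$ with $\ph(X_j)=1$ define the array
\[
M^X_V=\ph\Big(\prod_{j\in V}X_j\Big),
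\]
where the product is taken in the natural order.

We view $V=\{v_1\prec\dots\prec v_k\}$ as a convex polygon with vertices in this order, and call the side $\{v_1,v_k\}$ its \emph{base}. A \emph{dissection} of $V$ is a set, possibly empty, of non-crossing diagonals. It cuts $V$ into \emph{cells}, which we identify with their vertex sets. Its \emph{edges} are the sides of $V$ and the chosen diagonals. If $|V|=2$, there is one dissection, with one edge and no cell. For nonsingular $M$ put
\begin{equation}\label{hat}
\widehat M_V=\sum_{D}\ \frac{\prod_{f\text{ cell of }D}(-1)^{|f|-1}M_f}{\prod_{e\text{ edge of }D}M_e},
\end{equation}
the sum being over the dissections of $V$. In particular $\widehat M_e=1/M_e$ for $|e|=2$.

\begin{definition}
Let $P_1,\dots,P_n$ be projections with $\ph(P_iP_j)\ne0$ for all $i,j$, and let $X_j=P_j/\ph(P_j)$. Their \emph{extremal cumulant} is
\[
c(P_1,\dots,P_n)=1-\widehat{M^X}_{[n]}\quad(n\ge2),\qquad c(P_1)=1-\ph(P_1).
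\]
\end{definition}

We prepare the main theorem with four lemmas. Matrices will be indexed by $([n],\prec)$, with matrix units $\ep_{ij}$ and $\ep_j=\ep_{jj}$. For $V$ as above put $Z_V=Z_{v_1v_2}\cdots Z_{v_{k-1}v_k}$ and $\ep_V=\ep_{v_1v_k}$. On strictly upper triangular matrices define
\[
T_M(Z)=\sum_V(-1)^{|V|-1}M_VZ_V\,\ep_V .
\]
This polynomial map depends linearly on $M$ and determines $M$.

\begin{lemma}\label{inv}
If $M$ is nonsingular, then $T_M$ is bijective with inverse $T_{\widehat M}$. Consequently $M\mapsto\widehat M$ is an involution, and $\widehat\one=\one$.
\end{lemma}

\begin{proof}
The equation $U=T_M(Z)$ says that, for each pair $e$,
\[
Z_e=\frac1{M_e}\Big(-U_e+\sum_f(-1)^{|f|-1}M_fZ_f\Big),
\]
where $f$ runs over the polygons with base $e$ and $|f|\ge3$. The factors of $Z_f$ lie closer to the diagonal than $Z_e$, so this recursion has a unique solution. In expanding it, at each edge we either stop, with a factor $-U_e$, or attach a cell having that edge as base. The outcomes are exactly the dissections of the polygons $V$ with base $e$, and the edges at which we stop contribute $(-1)^{|V|-1}U_V$. Thus $Z=T_{\widehat M}(U)$. The map $T_\one(Z)=(1+Z)^{-1}-1$ is its own inverse, so $\widehat\one=\one$.
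\end{proof}

In particular the moments can be recovered from the extremal cumulants. Writing $c_V=c((P_j)_{j\in V})$, we have for $n\ge2$
\begin{equation}\label{mom}
\ph(P_1\cdots P_n)=\prod_{j=1}^n\ph(P_j)\ \sum_D\frac{\prod_{f}(-1)^{|f|-1}(1-c_f)}{\prod_e(1-c_e)},
\end{equation}
where $D$ runs over the dissections of $[n]$.

\begin{lemma}\label{cum}
Let $\ph(X_j)=1$ and let $\|X_j-1\|$ be sufficiently small for all $j$. Put $x_j=1-X_j^{-1}$. For a nonzero multi-index $k=(k_1,\dots,k_n)$, let $\kappa(k)$ be the bi-free cumulant of the list consisting of $k_1$ copies of $x_1$, then $k_2$ copies of $x_2$, and so on. Then
\[
1-\widehat{M^X}_V=(-1)^{|V|}\sum_{\operatorname{supp}k=V}\kappa(k).
\]
\end{lemma}

\begin{proof}
Let $m(k)=\ph(x_1^{k_1}\cdots x_n^{k_n})$. Arrange the positions of the corresponding list in the order of \ref{bnc}. Their labels then form the sequence $j_1\preceq\dots\preceq j_r$ in which $j$ occurs $k_j$ times. Every sublist is again a list of the same kind. Identifying multi-indices with such sequences, we obtain
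\begin{equation}\label{nc}
m(j_1,\dots,j_r)=\sum_{\pi\in NC(r)}\prod_{B\in\pi}\kappa\big((j_l)_{l\in B}\big).
\end{equation}

For an upper triangular matrix $b$ put $b[k]=\ep_{j_1}b\,\ep_{j_2}\cdots b\,\ep_{j_r}$. The same product vanishes for a sequence which is not weakly increasing. Define
\[
G(b)=b+\sum_km(k)\,b\,b[k]\,b,\qquad R(b)=\sum_k\kappa(k)\,b[k].
\]
If the $x_j$ are small enough, these series and their composition $R(G(b))$ converge absolutely for $b$ near $1$. Sorting the partitions in \eqref{nc} by the block containing $1$ gives $G(b)=b+b\,R(G(b))\,G(b)$, that is,
\begin{equation}\label{RG}
R(G(b))=b^{-1}-G(b)^{-1}.
\end{equation}

Take $b=(1+Z)^{-1}$ with $Z$ small and strictly upper triangular. Let $y$ be the diagonal matrix of commuting indeterminates $y_j$. Then $G(b)$ results from the substitution $\prod y_j^{k_j}\mapsto m(k)$ in
\[
\sum_{r\ge0}b(yb)^r=(1-y+Z)^{-1}=\sum_{l=0}^{n-1}(1-y)^{-1}\big(-Z(1-y)^{-1}\big)^l .
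\]
This substitution sends $(1-y_j)^{-1}$ to $\ph(X_j)=1$, and $\prod_{j\in V}(1-y_j)^{-1}$ to $M^X_V$. Hence $G(b)=1+U$ with $U=T_{M^X}(Z)$. By \eqref{RG} and Lemma~\ref{inv}, for all small $U$,
\[
R(1+U)=T_{\widehat{M^X}}(U)-T_\one(U)=\sum_V(-1)^{|V|}\big(1-\widehat{M^X}_V\big)U_V\ep_V .
\]
On the other hand, $(1+U)[k]=U_V\ep_V$ if $V=\operatorname{supp}k$ has at least two elements, and $(1+U)[k]$ is diagonal otherwise. Comparing coefficients proves the lemma.
\end{proof}

We next solve the equation $\widehat M=\widehat{M^1}+\widehat{M^2}-\one$ in a form which does not divide by entries of $M^1$ or $M^2$. Let $M^1,M^2$ be any arrays. For a pair $e$ write $a=M^1_e$, $b=M^2_e$, and assume that
\[
\Delta_e=a+b-ab\neq0 .
\]
With indices $k,l\in\{0,1,2\}$, set
\begin{equation}\label{weights}
(s_k(e))=\frac{(ab,\ b,\ a)}{\Delta_e},\qquad
(d_{kl}(e))=\frac1{\Delta_e}\begin{pmatrix}a+b&b&a\\ b&b-1&1\\ a&1&a-1\end{pmatrix}.
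\end{equation}
Define an array $\Phi=\Phi(M^1,M^2)$ as follows. For pairs, $\Phi_e=ab/\Delta_e$. For $|V|\ge3$, $\Phi_V$ is the sum, over all dissections of $V$ and all colourings of their cells by $0,1,2$, of the product of these factors:
\begin{itemize}
\item $-1$, $M^1_f$ or $M^2_f$ for each cell $f$ of colour $0$, $1$ or $2$, respectively;
\item $s_k(e)$ for each side $e$ of $V$ belonging to a cell of colour $k$;
\item $d_{kl}(e)$ for each diagonal $e$ separating cells of colours $k$ and $l$.
\end{itemize}
Thus $\Phi_V$ is a polynomial in the entries of $M^1,M^2$ and the numbers $1/\Delta_e$.

\begin{lemma}\label{phi}
If $M^1,M^2$ are nonsingular and all $\Delta_e\ne0$, then $\Phi(M^1,M^2)$ is the unique nonsingular array $M$ with $\widehat M=\widehat{M^1}+\widehat{M^2}-\one$.
\end{lemma}

\begin{proof}
The right-hand side has entries $\Delta_e/ab\neq0$ on pairs. By Lemma~\ref{inv}, $M$ exists and is unique, and $M_e=ab/\Delta_e$.

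Put $M^0=\one$, $\sigma_0=-1$ and $\sigma_1=\sigma_2=1$. Given a strictly upper triangular $z$, let $U=T_M(-z)=\sum M_Vz_V\ep_V$, and define $z^k$ by $U=T_{M^k}(-z^k)$. Lemma~\ref{inv} gives $z=\sum_k\sigma_kz^k$. Let $W^k_e=\sum_f\sigma_kM^k_fz^k_f$, summed over the $f$ with base $e$ and $|f|\ge3$. Then
\[
z^k_e=(U_e-\sigma_kW^k_e)/M^k_e .
\]
Multiply by $\sigma_k$, add, and use $\sum_k\sigma_k/M^k_e=1/M_e$. This gives the first of the following equations, and substituting it back gives the second:
\begin{align*}
U_e&=M_ez_e+\sum_l\frac{M_e}{M^l_e}W^l_e,\\
z^k_e&=\frac{M_e}{M^k_e}z_e+\sum_l\Big(\frac{M_e}{M^k_eM^l_e}-\frac{\sigma_k\delta_{kl}}{M^k_e}\Big)W^l_e .
\end{align*}
Here $M_e/M^k_e=s_k(e)$, and the expression in parentheses is $d_{kl}(e)$. Expand as in Lemma~\ref{inv}, giving colour $l$ to a cell which comes from $W^l$. The coefficient of $z_V$ in $U$ is then $\Phi_V$.
\end{proof}

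Now let $P,P'$ be projections from the first and second family in the model \ref{model}, both left or both right. Put $p=\ph(P)$, $p'=\ph(P')$ and $Q=P\wedge P'$. Outside the cases in which Lemma~\ref{zero} asserts $Q=0$, define
\begin{equation}\label{norm}
(X,X',Y)=\begin{cases}
\big(P/p,\ P'/p',\ Q/(p+p'-1)\big)&\text{if }p+p'>1,\\
(1+P,\ 1,\ 1+Q)&\text{if }(p,p')=(0,1),\\
(1,\ 1+P',\ 1+Q)&\text{if }(p,p')=(1,0).
\end{cases}
\end{equation}

\begin{lemma}\label{approx}
Let $u=X-1$ and $u'=X'-1$. Then $\ph(u^2)\ph(u'^2)<1$. The operators
\[
Y(t)=\big((1+tu)^{-1}+(1+tu')^{-1}-1\big)^{-1},\qquad0\le t<1,
\]
exist, are uniformly bounded and are real-analytic in $t$. Moreover $\ph(Y(t))=1$, and $Y(t)\to Y$ strongly as $t\uparrow1$.
\end{lemma}

\begin{proof}
In the last two cases of \eqref{norm}, Lemma~\ref{zero} gives $Y(t)=1+tQ$ and everything is clear. So assume $q=p+p'-1>0$. Then $\ph(u^2)\ph(u'^2)=(1-p)(1-p')/(pp')<1$.

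Put $\gamma=(1-t+t/p)^{-1}\in[p,1]$ and $\beta=(1-t)^{-1}-\gamma\ge0$, and define $\gamma',\beta'$ in the same way from $p'$. The operator to be inverted is
\[
(\gamma+\gamma'-1)+\beta(1-P)+\beta'(1-P')\ \ge\ q .
\]
This proves existence, boundedness and analyticity. The operator $Y(t)$ commutes with $Q$. On the range of $Q$ it is the scalar $(\gamma+\gamma'-1)^{-1}$, which tends to $1/q$. On the orthogonal complement,
\[
0\le Y(t)\le\big(q+\min(\beta,\beta')(2-P-P')\big)^{-1}.
\]
There $2-P-P'$ is injective, and $\beta,\beta'\to\infty$, so $Y(t)\to0$ strongly on this complement.

Finally, for small $t$,
\[
Y(t)=(1+tu')(1-t^2uu')^{-1}(1+tu)
\]
is $1$ plus a sum of alternating words in the free centred variables $tu,tu'$. Hence $\ph(Y(t))=1$ for small $t$, and by analyticity on all of $[0,1)$.
\end{proof}

\begin{theorem}\label{main}
Let $(P_j)_{j\in[n]}$ and $(P'_j)_{j\in[n]}$ be bi-free two-faced families of projections in a $W^*$-probability space, repetitions being allowed. Put $Q_j=P_j\wedge P_j'$, $p_j=\ph(P_j)$ and $p'_j=\ph(P'_j)$.
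\begin{enumerate}
\item[(a)] If $p_j+p_j'\le1$ and $\{p_j,p_j'\}\ne\{0,1\}$ for some $j$, then $\ph(Q_1\cdots Q_n)=0$.
\item[(b)] Otherwise define $X_j,X_j',Y_j$ by \eqref{norm}. Then $\ph(Y_j)=1$, all the $\Delta_e$ formed from $M^X,M^{X'}$ are nonzero, and
\[
M^Y=\Phi(M^X,M^{X'}).
\]
\item[(c)] Suppose that $p_j+p_j'>1$, $\ph(P_iP_j)\neq0$ and $\ph(P'_iP'_j)\ne0$ for all $i,j$. Then $\ph(Q_iQ_j)\ne0$ for all $i,j$, and
\[
c(Q_1,\dots,Q_n)=c(P_1,\dots,P_n)+c(P_1',\dots,P_n').
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the model \ref{model}. Part (a) follows from Lemma~\ref{zero}.

For (b), put $X_j(t)=1+tu_j$ and $X_j'(t)=1+tu_j'$, and take $Y_j(t)$ from Lemma~\ref{approx}. All three have expectation $1$, and
\[
1-Y_j(t)^{-1}=\big(1-X_j(t)^{-1}\big)+\big(1-X'_j(t)^{-1}\big).
\]
The right-hand side is a sum of bi-free families. For small $t$, Lemma~\ref{cum} and the additivity of $\kappa$ give
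\[
\widehat{M^{Y(t)}}=\widehat{M^{X(t)}}+\widehat{M^{X'(t)}}-\one .
\]
By Lemma~\ref{phi}, for small $t$,
\begin{equation}\label{cont}
M^{Y(t)}=\Phi\big(M^{X(t)},M^{X'(t)}\big).
\end{equation}
The only denominators on the right are
\[
\Delta_{\{i,j\}}(t)=1-t^4\,\ph(u_iu_j)\,\ph(u_i'u_j'),\qquad i<j.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{approx}, they have no zero in $[0,1]$. Both sides of \eqref{cont} are therefore real-analytic on $[0,1)$, and so agree there. Now let $t\uparrow1$. Since multiplication is strongly continuous on bounded sets, we obtain (b).

Part (c) follows from (b) and Lemma~\ref{phi}.
\end{proof}

Each $Q_j$ is an affine function of $Y_j$, so (a) and (b) give all joint moments of the meets without exception. Joins are covered too, since the families may contain the complements of their members. Theorem~2.1 of \cite{V4} is the case $n=2$ with one left index, one right index and commuting faces.

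\begin{remark}\label{noncomm}
Let $P_1,P_2$ be commuting, classically independent left projections of expectation $3/4$, and let $P_1',P_2'$ be a free copy. The extremal cumulants of orders two and three which involve both $P_1$ and $P_2$ vanish, while $c(P_1,P_2,P_1,P_2)=1/9$. By (c) and \eqref{mom},
\[
\ph(Q_1Q_2)=\frac14,\qquad\ph(Q_1Q_2Q_1Q_2)=\frac1{16}\Big(2+2-\frac79\Big)=\frac{29}{144}.
\]
Hence $Q_1$ and $Q_2$ do not commute.
\end{remark}

\section{Bi-free max-convolution of two-faced families}

Let $I$ be a finite two-faced set, and let $(a_i)_{i\in I}$ be self-adjoint operators, possibly unbounded, affiliated with a $W^*$-probability space. A \emph{letter} is a pair $s=(i,t)\in I\times\R$. It has the same side as $i$, and $t$ is its \emph{threshold}. Let $P_s=E(a_i;(-\infty,t])$ be the spectral projection. The \emph{distribution function} of the family is
\[
F(w)=\ph(P_w),
\]
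defined on all words. It is right-continuous in the thresholds. It determines the operators $a_i$ in the cyclic realization, whose Hilbert space is separable. The values on single letters give the marginal distribution functions $F_i$. When it is defined, we write $c_F(s_1\cdots s_n)=c(P_{s_1},\dots,P_{s_n})$.

\begin{definition}
Realize distribution functions $F,F'$ by bi-free spectral projections $(P_s),(P'_s)$, and put $Q_s=P_s\wedge P_s'$. The \emph{bi-free max-convolution} of $F$ and $F'$ is
\[
(F\bv F')(w)=\ph(Q_w).
\]
\end{definition}

Theorem~\ref{main} computes this function. It is again a distribution function. Indeed, $Q_{(i,t)}$ is increasing and right-continuous in $t$, and tends to $0$ as $t\to-\infty$. As $t\to+\infty$, both $P_{(i,t)}$ and $P'_{(i,t)}$ tend strongly to $1$. By Theorem~\ref{main} and the continuity of $\Phi$,
\[
\ph(Q_v^*Q_{(i,t)}Q_v)\to\ph(Q_v^*Q_v)
\]
for every word $v$. So, in the cyclic realization, the $Q_{(i,t)}$ are the spectral projections of self-adjoint operators. These are the maxima $a_i\vee a_i'$ for the spectral order.

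The operation is associative and commutative. We write $F^{[N]}$ for the convolution of $N$ copies of $F$. We say that $F_N\to F$ if there is a countable set $C\subset\R$ such that $F_N(w)\to F(w)$ whenever the thresholds of $w$ avoid $C$. For commuting variables this is weak convergence. A tuple $\alpha=(\alpha_i)$ of increasing affine maps acts on letters by $\alpha(i,t)=(i,\alpha_it)$, and hence on words. The following notions extend those of \cite{V4}.

\begin{definition}
A distribution function $G$ is \emph{bi-freely max-infinitely-divisible} if for each $N$ it equals $F_N^{[N]}$ for some distribution function $F_N$.
\end{definition}

\begin{definition}
A distribution function $F$ is in the \emph{domain of attraction} of $G$ if $F^{[N]}\circ\alpha_N\to G$ for some tuples $\alpha_N$ of increasing affine maps. If $G$ is in its own domain of attraction, it is \emph{bi-freely max-stable}.
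\end{definition}

\begin{lemma}\label{move}
If $F_N\to F$, the countable set $C$ can be chosen so that $F_N(w_N)\to F(w)$ whenever $w$ avoids $C$, the words $w_N$ have the same indices as $w$, and their thresholds converge to those of $w$.
\end{lemma}

\begin{proof}
Add to $C$ the countably many eigenvalues of the $a_i$ in the cyclic realization of $F$. Change $w$ into $w_N$ one letter at a time, from left to right. Consider the step at a letter $(i,t)$ followed by the final segment $v$ of $w$, and choose $t_-<t<t_+$ outside $C$. For large $N$, by the Cauchy--Schwarz inequality, the squared modulus of the change in $F_N$ is at most
\[
F_N\big(v^*(i,t_+)v\big)-F_N\big(v^*(i,t_-)v\big).
\]
The limit of this expression tends to $0$ as $t_\pm\to t$, because $t$ is not an eigenvalue of $a_i$.
\end{proof}

\section{Max-infinitely-divisible and max-stable laws}

We start with three lemmas on projections.

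\begin{lemma}\label{small}
{\rm(a)} If $c(P_1,\dots,P_n)$ is defined and some $P_j=1$, then it is $0$.

{\rm(b)} If $\ph(1-P_j)\le\delta$ for all $j$, then as $\delta\to0$
\[
c(P_1,\dots,P_n)=\ph\big((1-P_1)\cdots(1-P_n)\big)+O(\delta^2),
\]
with a constant depending only on $n$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Put $X_j=P_j/\ph(P_j)$.

(a) Apply Lemma~\ref{cum} to $X_i(t)=1+t(X_i-1)$. Since $x_j=0$, we get $\widehat{M^{X(t)}}_{[n]}=1$ for small $t$. This is a rational function of $t$ whose denominators do not vanish at $t=1$, so the equality holds there too.

(b) Put $\beta_B=\ph(\prod_{j\in B}(X_j-1))$ for $|B|\ge2$. Then $M=M^X$ satisfies $M_V=1+\sum_{B\subset V}\beta_B$. Regard the $\beta_B$ as independent variables. With $g=(1+Z)^{-1}$ and $U=T_M(Z)$, summation over $V\supset B$ gives
\[
1+U=g+g\Big(\sum_B\beta_B\,g_B\,\ep_B\Big)g .
\]
Modulo terms of second order in $\beta$, it follows that
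\[
(1+U)^{-1}=1+Z-\sum_B\beta_BU_B\ep_B .
\]
Since $Z=T_{\widehat M}(U)$, comparison of coefficients yields
\[
1-\widehat M_B=(-1)^{|B|}\beta_B+O(\|\beta\|^2).
\]
By the Cauchy--Schwarz inequality, every nonempty product of the $1-P_j$ has expectation of modulus at most $\delta$. Also
\[
X_j-1=\big(\ph(1-P_j)-(1-P_j)\big)/\ph(P_j).
\]
Hence $\beta_B=(-1)^{|B|}\ph(\prod_{j\in B}(1-P_j))+O(\delta^2)=O(\delta)$, which proves (b).
\end{proof}

\begin{lemma}\label{power}
Let $N\geq2$, and let $(Q_s)$ be the meets of $N$ bi-free copies of $(P_s)$, in the cyclic realization. If $N\ph(P_s^\perp)\ge1$, then $Q_s=0$. For words in the remaining indices, each extremal cumulant which is defined for $P$ is defined for $Q$ and is multiplied by $N$. In particular $\ph(Q_s)=(1-N\ph(P_s^\perp))_+$.
\end{lemma}

\begin{proof}
The statement on cumulants follows by induction from Theorem~\ref{main}(c). If $N\ph(P_s^\perp)\ge1$, take the least $k\ge2$ with $k\ph(P_s^\perp)\ge1$. The meet of the first $k-1$ copies and the $k$-th copy have expectations less than $1$, with sum at most $1$. Their meet is $0$ by Theorem~\ref{main}(a).
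\end{proof}

\begin{lemma}\label{limit}
For each $N$ let $(P^N_s)_{s\in S}$ be a two-faced family of projections, and let $(Q^N_s)$ be the meets of $N$ bi-free copies of it. Suppose $\ph(Q_s^N)\to q_s$ for all $s$, and put $S_+=\{s:q_s>0\}$.
\begin{enumerate}
\item[(a)] If $w$ has a letter outside $S_+$, then $\ph(Q^N_w)\to0$.
\item[(b)] All moments of $(Q^N_s)$ converge if and only if
\[
\nu(w)=\lim_NN\ph\big((P^N)^\perp_w\big)
\]
exists for every nonempty word $w$ in $S_+$. In that case $|\nu(w)|<1$, and the extremal cumulants of the limit family on $S_+$ are defined and equal $\nu(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_s^N=\ph(Q^N_s)$. Let $w=s_1\cdots s_n$, and let $N$ be large with all $q^N_{s_j}>0$. Lemmas~\ref{small}(b) and \ref{power} and the Cauchy--Schwarz inequality give
\begin{equation}\label{est}
\begin{gathered}
c(Q^N_{s_1},\dots,Q^N_{s_n})=N\ph\big((P^N)^\perp_w\big)+O(1/N),\\
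\big|N\ph\big((P^N)^\perp_w\big)\big|^2\le(1-q^N_{s_1})(1-q^N_{s_n}).
\end{gathered}
\end{equation}
So in \eqref{mom} for $Q^N$ all cumulants are bounded. Moreover $1-c_e$ stays away from $0$ as long as one end of $e$ carries a letter of $S_+$.

(a) Write $w=v'sv$, where $s$ is the last letter outside $S_+$. Then $|\ph(Q^N_w)|^2\le\ph(Q^N_{v^*sv})$. If $q^N_s=0$, this vanishes by Lemma~\ref{power}. Otherwise \eqref{mom} shows that it is $O(q_s^N)$, because only one position of $v^*sv$ carries a letter outside $S_+$.

(b) If the limits $\nu(w)$ exist, the moments converge by (a), \eqref{est} and \eqref{mom}. Conversely, suppose the moments converge. The limits of the moments of order two on $S_+$ are nonzero, since the $c_e$ are bounded. The cumulants therefore converge to those of the limit family, and \eqref{est} gives the remaining assertions.
\end{proof}

The next definition provides the substitute for the classical exponent measure.

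\begin{definition}
An \emph{exponent} $(L,A,\eta)$ consists of numbers $L_i\in\R$, self-adjoint operators $A_i$ on a Hilbert space $\cK$, and vectors $\eta_i\in\cK$ $(i\in I)$, such that the projections $E_{(i,t)}=E(A_i;(t,\infty))$ satisfy
\[
\|E_{(i,t)}\eta_i\|<1\qquad(t>L_i).
\]
A letter $(i,t)$ is \emph{admissible} if $t>L_i$, and a nonempty word is admissible if all its letters are. A distribution function $G$ \emph{has this exponent} if $G(w)=0$ whenever $w$ contains a letter $(i,t)$ with $t<L_i$, and if for all admissible letters $s_k=(i_k,t_k)$ the cumulant below is defined and
\begin{equation}\label{LK}
c_G(s_1\cdots s_n)=\langle E_{s_1}\cdots E_{s_n}\eta_{i_n},\eta_{i_1}\rangle .
\end{equation}
\end{definition}

Necessarily $L_i=\inf\{t:G_i(t)>0\}$. By \eqref{mom} and right-continuity, the exponent determines $G$.

\begin{theorem}\label{id}
Every exponent is the exponent of a distribution function. For a distribution function $G$ the following are equivalent.
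\begin{enumerate}
\item[(a)] $G$ is bi-freely max-infinitely-divisible.
\item[(b)] The marginals of $G$ have supports bounded below, and $F_N^{[N]}\to G$ for some distribution functions $F_N$.
\item[(c)] $G$ has an exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $(L,A,\eta)$ be given. Work on $\C\xi\oplus\cK$ with the vector state of the unit vector $\xi$, and set $E_s\xi=0$. Adjoin letters $(i,\infty)$ with $E_{(i,\infty)}=0$. The operators $J_i\zeta=\langle\zeta,\xi\rangle\eta_i-\langle\zeta,\eta_i\rangle\xi$ are skew-adjoint. For $s=(i,t)$ with $L_i<t\le\infty$, define projections by
\[
1-P^N_s=e^{-J_i/\sqrt N}E_s\,e^{J_i/\sqrt N}.
\]
Then $1-P^N_s\to E_s$ in norm and $\sqrt N(1-P_s^N)\xi\to E_s\eta_i$. Thus $N\ph((P^N)^\perp_w)$ tends to the right-hand side of \eqref{LK}. Lemma~\ref{limit} gives a family $(Q_s)$ with these extremal cumulants, which we take in its cyclic realization.

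The relations $Q_{(i,t)}Q_{(i,t')}=Q_{(i,\min(t,t'))}$ and $Q_{(i,\infty)}=1$ pass to the limit. By \eqref{mom} and \eqref{LK}, the function $t\mapsto\ph(Q_v^*Q_{(i,t)}Q_v)$ is right-continuous on $(L_i,\infty)$ and continuous at $\infty$. Hence the $Q_{(i,t)}$, $t>L_i$, are spectral projections of self-adjoint operators $a_i\ge L_i$. The distribution function of this family has the given exponent.

(c)$\Rightarrow$(a). Let $F_N$ have the exponent $(L,A,\eta/\sqrt N)$. By Lemma~\ref{power}, $F_N^{[N]}$ has the exponent $(L,A,\eta)$, so it equals $G$.

(a)$\Rightarrow$(b). If $G=F^{[2]}$, then $G_i=(2F_i-1)_+$ vanishes near $-\infty$.

(b)$\Rightarrow$(c). Put $L_i=\inf\{t:G_i(t)>0\}$ and add these numbers to the exceptional set $C$. Apply Lemma~\ref{limit} to the spectral projections $P^N_s$ of $F_N$ with thresholds outside $C$. For words avoiding $C$ we get the required vanishing of $G$. For admissible words avoiding $C$ we get
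\[
c_G(w)=\lim_N N\ph\big((P^N)^\perp_w\big),\qquad |G(ss')|\ge\tfrac12G(s)G(s').
\]
By right-continuity, the vanishing and the last inequality hold without reference to $C$. Thus $c_G$ is defined and right-continuous on all admissible words. It has the following two properties, first off $C$ by the limit formula and then everywhere by right-continuity:
\begin{itemize}
\item the kernel $(w,v)\mapsto c_G(v^*w)$ is positive semidefinite;
\item $c_G$ is unchanged when adjacent letters $(i,t)(i,t')$ are replaced by $(i,\max(t,t'))$.
\end{itemize}

Let $\cK$ be the Hilbert space generated by vectors $[w]$, for admissible $w$, with $\langle[w],[v]\rangle=c_G(v^*w)$. The map $E_s[w]=[sw]$ is symmetric and idempotent for this form, so it defines an orthogonal projection. The family $E_{(i,t)}$ is decreasing and right-continuous in $t$. By Lemma~\ref{small}(a) and continuity of the cumulants in the moments,
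\[
\|E_{(i,t)}[w]\|^2=c_G\big(w^*(i,t)w\big)\longrightarrow0\qquad(t\to\infty).
\]
Hence there are self-adjoint $A_i\ge L_i$ with $E_{(i,t)}=E(A_i;(t,\infty))$ for $t>L_i$.

Since $\|[(i,t)]-[(i,t')]\|^2=|G_i(t)-G_i(t')|$, the limit $\eta_i=\lim_{t\downarrow L_i}[(i,t)]$ exists. It satisfies $E_{(i,t)}\eta_i=[(i,t)]$, and this vector has squared norm $1-G_i(t)<1$. For $w=s_1\cdots s_n$ the right-hand side of \eqref{LK} is $\langle[w],[s_1]\rangle=c_G(s_1w)=c_G(w)$.
\end{proof}

If all marginals of $G$ are of free extreme-value type, write $G_i=(1-\theta_i)_+$ as in \ref{onevar}, so that $\theta_i(L_i)=1$. Let $h_\lambda$ now denote the tuple of the corresponding affine maps. For $0<\lambda\le1$ it takes admissible words to admissible words.

\begin{theorem}\label{stable}
For a distribution function $G$ with non-degenerate marginals the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is bi-freely max-stable.
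\item[(b)] The domain of attraction of $G$ is nonempty.
\item[(c)] The marginals of $G$ are of free extreme-value type, $G$ has an exponent, and
\[
c_G(h_\lambda w)=\lambda\,c_G(w)
\]
for all admissible $w$ and $0<\lambda<1$.
\item[(d)] For each $N$ there is $\alpha_N$ with $G^{[N]}\circ\alpha_N=G$.
\end{enumerate}
Suppose these hold, and let $F$ be a distribution function with spectral projections $P_s$. Then $F^{[N]}\circ\alpha_N\to G$ if and only if
\begin{equation}\label{tail}
N\ph\big(P^\perp_{\alpha_Nw}\big)\longrightarrow c_G(w)
\end{equation}
for all admissible $w$ whose thresholds avoid some countable set.
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate.

(b)$\Rightarrow$(c). Let $F^{[N]}\circ\alpha_N=(F\circ\alpha_N)^{[N]}\to G$. By \ref{onevar} the marginals of $G$ are of free extreme-value type. Their supports are therefore bounded below, and $G$ has an exponent by Theorem~\ref{id}.

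Fix $\lambda$ and put $N'=\lfloor N/\lambda\rfloor$. Let $w$ be admissible and such that both $w$ and $h_\lambda w$ avoid the set $C$ of Lemma~\ref{move}. By \eqref{types}, the thresholds of $w_N=\alpha_N^{-1}\alpha_{N'}w$ tend to those of $h_\lambda w$. By Lemma~\ref{move}, the values of $(F\circ\alpha_N)^{[N]}$ on words formed from the letters of $w_N$ tend to the corresponding values of $G$. Applying Lemma~\ref{limit}(b) to the letters of $w_N$, and then to those of $w$, we get
\[
c_G(h_\lambda w)=\lim N\ph\big(P^\perp_{\alpha_Nw_N}\big)=\lim\frac N{N'}\,N'\ph\big(P^\perp_{\alpha_{N'}w}\big)=\lambda c_G(w).
\]
Right-continuity extends this to all admissible words.

(c)$\Rightarrow$(d). Let $N\ge2$ and $\alpha_N=h_{1/N}$. For $s=(i,t)$ we have $N(1-G(\alpha_Ns))=\min(N,\theta_i(t))$, which is less than $1$ exactly when $t>L_i$. By Lemma~\ref{power}, $G^{[N]}\circ\alpha_N$ vanishes on words containing a letter with $t<L_i$, and its cumulants on admissible words are $Nc_G(h_{1/N}w)=c_G(w)$. So it has the same exponent as $G$.

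The last assertion follows from Lemma~\ref{limit}. To see that the lemma applies when \eqref{tail} is assumed, note that $\theta_i(t)\to1$ as $t\downarrow L_i$. By monotonicity, \eqref{tail} for single letters then forces the $i$-th marginal of $F^{[N]}\circ\alpha_N$ to tend to $0$ on $(-\infty,L_i]$.
\end{proof}

Recall that a classical max-stable law $\Gamma$ on $\R^I$ has an exponent measure $\Lambda$ on $[-\infty,\infty)^I$, with $\Gamma(t)=\exp(-\Lambda\{x:x\not\le t\})$ wherever the marginals of $\Gamma$ are positive \cite[Chapter~5]{R}.

\begin{corollary}\label{classical}
Let $F$ be the distribution function, in the sense of Section~3, of a classical random vector $(a_i)_{i\in I}$, with $I$ divided into faces in any way. For given $\alpha_N$ the following are equivalent.
\begin{enumerate}
\item[(a)] $F^{[N]}\circ\alpha_N$ converges to some $G$ with non-degenerate marginals.
\item[(b)] The coordinatewise maxima of $N$ independent copies of $(a_i)$, normalized by $\alpha_N^{-1}$, converge in law to some $\Gamma$ with non-degenerate marginals.
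\end{enumerate}
In that case, for admissible words,
\[
c_G\big((i_1,t_1)\cdots(i_n,t_n)\big)=\Lambda\{x:x_{i_1}>t_1,\dots,x_{i_n}>t_n\}.
\]
\end{corollary}

\begin{proof}
For nonempty $J\subset I$ put
\[
\tau_N(J,t)=N\operatorname{Prob}\big(a_i>\alpha_{N,i}t_i\text{ for all }i\in J\big).
\]
Under either hypothesis, \ref{onevar} gives $\tau_N(\{i\},t)\to\theta_i(t_i)$. Given this, taking logarithms and using inclusion--exclusion shows that (b) holds exactly when all the $\tau_N(J,t)$ converge on the region where the $\theta_i(t_i)$ are finite. The limits are then $\Lambda\{x:x_i>t_i,\ i\in J\}$.

Assume (b). On $\cK=L^2(\Lambda)$ let $A_i$ be multiplication by $\max(x_i,L_i)$, where $\theta_i(L_i)=1$, and let $\eta_i$ be the indicator of $\{x_i>L_i\}$. This is an exponent. Let $G$ be its distribution function. Then \eqref{tail} holds, and Lemma~\ref{limit} gives (a) together with the formula for $c_G$.

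Assume (a). By \eqref{tail}, $\tau_N(J,t)$ converges when the $t_i>L_i$ avoid a countable set. We have
\[
|\tau_N(J,t)-\tau_N(J,t')|\le\sum_{i\in J}|\tau_N(\{i\},t)-\tau_N(\{i\},t')|,
\]
and the monotone functions $\tau_N(\{i\},\cdot)$ have continuous limits. So the convergence holds, locally uniformly, on the whole region $t_i>L_i$.

Now take any $t$ with all $\theta_i(t_i)$ finite. Choose $\lambda\in(0,1)$ with $\lambda\theta_i(t_i)<1$ for all $i$, so that $h_\lambda t$ lies in that region. With $N=\lfloor\lambda N'\rfloor$,
\[
\tau_{N'}(J,t)=\frac{N'}N\,\tau_N\big(J,\alpha_N^{-1}\alpha_{N'}t\big),
\]
and this converges as $N'\to\infty$ by \eqref{types}. Hence (b) holds.
\end{proof}

\begin{remark}
For two letters, \eqref{mom} and \eqref{LK} give $G(ss')=G(s)G(s')/(1-c_G(ss'))$. This is the form found in \cite{HW} for laws in the plane, where $c_G(ss')$ is the mass of a quadrant.

In general there are max-stable laws which come from no exponent measure. Let $B_i\ge0$ be bounded operators on a Hilbert space $\cK_0$, and let $\zeta_i\in\cK_0$ satisfy $\langle B_i\zeta_i,\zeta_i\rangle=1$. On $L^2((0,\infty),dr;\cK_0)$ take
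\[
A_i(r)=B_i/r,\qquad\eta_i(r)=E(B_i;(r,\infty))\zeta_i,\qquad L_i=1.
\]
Then $\|E_{(i,t)}\eta_i\|^2=1/t$ for $t>1$, and \eqref{LK} is homogeneous of degree $-1$ in the thresholds. By Theorems~\ref{id} and \ref{stable}, this defines a bi-freely max-stable law with Pareto marginals. Already for $B_i=1$ we have $c_G((i,t)(j,t))=\langle\zeta_j,\zeta_i\rangle/t$. When this number is negative or non-real, the law attracts no classical random vector.
\end{remark}

\end{document}
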